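\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\U}{\underline}
\newcommand{\PN}[1]{{\mathbb{P}^{#1}}}
\DeclareMathOperator{\DDT}{DDT}

\begin{document}

\title[A pigeonhole proof for triprojective APN functions]{A pigeonhole proof for the triprojective almost perfect nonlinear functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of G\"olo\u{g}lu and
K\"olsch on the differential uniformity of their triprojective functions.
It consists of a cross product formula, due to Ma, Liu and Huang, and one
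use of the pigeonhole principle. The proof treats all parameters at once,
and it also yields the permutation property and the version in odd
characteristic.
\end{abstract}

\maketitle
\noindent\textbf{Keywords:} Almost perfect nonlinear functions, APN permutations, cross product, semilinear maps
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a prime $p$ and a function $F\colon\F_p^n\to\F_p^n$, put
\[
  \DDT_F(u,w)=\#\{v\in\F_p^n : F(v+u)-F(v)=w\},
  \qquad
  \Delta_F=\max_{u\neq 0,\ w}\DDT_F(u,w).
\]
The number $\Delta_F$ is the \emph{differential uniformity} of $F$. One calls
$F$ \emph{perfect nonlinear} (PN) if $\Delta_F=1$ and \emph{almost perfect
nonlinear} (APN) if $\Delta_F=2$. For $p=2$ the solutions come in pairs
$v,v+u$, so APN is the best possible. APN permutations are sought because,
as S-boxes, they offer the best resistance to differential cryptanalysis;
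see~\cite{Carlet} for background.

\subsection{The triprojective family}

Throughout, $q=p^m$, $\sigma=p^k$ with $1\le k<m$, and $d=\gcd(k,m)$.
Fix $a,b,c\in\F_q$ with $a\ne0$. G\"olo\u{g}lu and K\"olsch
\cite{GKsemi,GK} introduced the function
$F=(F_1,F_2,F_3)\colon\F_q^3\to\F_q^3$ with
\begin{align*}
F_1(x,y,z) &= x^{\sigma+1}+ay^{\sigma}z+bx^{\sigma}y+cx^{\sigma}z,\\
F_2(x,y,z) &= ay^{\sigma+1}+z^{\sigma}x+bz^{\sigma}y+cx^{\sigma}y,\\
F_3(x,y,z) &= z^{\sigma+1}-x^{\sigma}y.
\end{align*}
Its behaviour is governed by the polynomial
\[
  P(X)=aX^{\sigma^2+\sigma+1}+bX^{\sigma+1}+cX+1.
\]
We underline vectors of $\F_q^3$. Note that
$F(\lambda\U v)=\lambda^{\sigma+1}F(\U v)$ for all $\lambda\in\F_q$.

\subsection{Main results}

Our purpose is a simpler proof of the main theorem of~\cite{GK}.

\begin{theorem}[{\cite[Theorem 1.3]{GK}}]\label{thm:main}
Let $p=2$ and suppose that $P$ has no root in $\F_q$. Then $\Delta_F=2^d$.
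In particular, $F$ is APN when $d=1$.
\end{theorem}

A few more lines give the second main result of~\cite{GK}, together with the
projective bijection from~\cite{GKsemi} on which the original proofs of both
results rest.

\begin{theorem}[{\cite{GKsemi}, \cite[Theorem 1.6]{GK}}]\label{thm:image}
Let $p$ be any prime and suppose that $P$ has no root in $\F_q$. Then $F$
induces a bijection of the projective plane $\PN2(\F_q)$, and $F$ is
$\gcd(\sigma+1,q-1)$-to-one on $\F_q^3\setminus\{\U0\}$. For $p=2$, the
function $F$ permutes $\F_q^3$ if $m/d$ is odd, and it is $(2^d+1)$-to-one on
$\F_q^3\setminus\{\U0\}$ if $m/d$ is even.
\end{theorem}

We start from the observation of Ma, Liu and Huang~\cite[Lemma~1]{MLH} that
$F$ is the cross product of a linear and a semilinear map. They use it to
classify the APN members of the family up to equivalence, and they quote the
APN property from~\cite{GK}. We show that this formula also proves both
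theorems. Section~\ref{sec:proof} contains the whole argument and relies on no
cited result. Section~\ref{sec:comparison} compares it with earlier work.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:image}}\label{sec:proof}

Assume that $P$ has no root in $\F_q$. A \emph{plane} is a two-dimensional
$\F_q$-subspace of $\F_q^3$.

\subsection{The cross product}

The cross product
\[
  \U s\times\U t=(s_2t_3-s_3t_2,\ s_3t_1-s_1t_3,\ s_1t_2-s_2t_1)
\]
is bilinear and alternating. It is orthogonal to $\U s$ and $\U t$ under the
standard dot product, and it vanishes exactly when $\U s,\U t$ are linearly
dependent. Hence
\begin{equation}\label{eq:coplanar}
  \U s\times\U t=\U s'\times\U t'
  \quad\Longrightarrow\quad
  \U s,\ \U t,\ \U s',\ \U t'\text{ lie in a plane.}
\end{equation}
Indeed, if the common value is nonzero, take the plane orthogonal to it. If
it is zero, each of the two pairs spans a space of dimension at most one.

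Define
\[
  A(x,y,z)=(y,\ -z,\ x+by),\qquad
  B(x,y,z)=(z^\sigma,\ -x^\sigma,\ -ay^\sigma-cx^\sigma).
\]
Both maps are additive, with $A(\lambda\U v)=\lambda A\U v$ and
$B(\lambda\U v)=\lambda^\sigma B\U v$. Grouping the terms of $F$ as
\begin{align*}
F_1&=z(ay^\sigma+cx^\sigma)+(x+by)x^\sigma,\\
F_2&=(x+by)z^\sigma+y(ay^\sigma+cx^\sigma),\\
F_3&=-yx^\sigma+zz^\sigma,
\end{align*}
we see that
\begin{equation}\label{eq:cross}
  F(\U v)=A\U v\times B\U v .
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{lem:zero}
If $F(\U v)=\U0$, then $\U v=\U0$.
\end{lemma}

\begin{proof}
Let $\U v=(x,y,z)$. If $x\neq0$, scale $\U v$ so that $x=1$. Then $F_3=0$
gives $y=z^{\sigma+1}$, and $F_1=0$ becomes $P(z)=0$, which is impossible.
So $x=0$. Now $F_3=0$ gives $z=0$, and $F_2=ay^{\sigma+1}=0$ gives $y=0$.
\end{proof}

\begin{lemma}\label{lem:pigeon}
If $A\U u,\,B\U u,\,A\U v,\,B\U v$ lie in a plane $W$, then $\U u$ and $\U v$
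are linearly dependent.
\end{lemma}

\begin{proof}
Otherwise $\U u,\U v$ span a plane $U$, which both $A$ and $B$ map into $W$.
Pick $\U e\notin U$. As $\F_q^3/W$ has dimension one, there are
$\alpha,\beta\in\F_q$, not both zero, with $\alpha A\U e+\beta B\U e\in W$.
The additive map $\alpha A+\beta B$ sends the $q^2+1$ vectors of
$U\cup\{\U e\}$ into $W$, which has $q^2$ elements. So two of them have the
same image, and their difference $\U w\ne\U0$ satisfies
$\alpha A\U w+\beta B\U w=\U0$. Then $F(\U w)=A\U w\times B\U w=\U0$,
contrary to Lemma~\ref{lem:zero}.
\end{proof}

\subsection{Differential uniformity and image set}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\U u\neq\U0$. By Eq.~\eqref{eq:cross},
\[
  L_{\U u}(\U v):=F(\U v+\U u)-F(\U v)-F(\U u)
  =A\U u\times B\U v-B\U u\times A\U v .
\]
This map is additive in $\U v$, so every nonzero value of
$\DDT_F(\U u,\cdot)$ equals $|\ker L_{\U u}|$. If $L_{\U u}(\U v)=\U0$, then
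\eqref{eq:coplanar} and Lemma~\ref{lem:pigeon} give $\U v=\lambda\U u$ for
some $\lambda\in\F_q$. Since
\begin{equation}\label{eq:line}
  L_{\U u}(\lambda\U u)=(\lambda^\sigma+\lambda)F(\U u)
\end{equation}
and $F(\U u)\ne\U0$ by Lemma~\ref{lem:zero}, we obtain
\begin{equation}\label{eq:kernel}
  \ker L_{\U u}=\{\lambda\U u:\lambda\in\F_q,\ \lambda^\sigma+\lambda=0\}.
\end{equation}
For $p=2$ these scalars form the fixed field $\F_{2^d}$ of
$\lambda\mapsto\lambda^\sigma$. Hence $\Delta_F=2^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
By homogeneity and Lemma~\ref{lem:zero}, $F$ induces a map of $\PN2(\F_q)$ to
itself. Suppose that $F(\U v)=\mu F(\U u)$ with $\U u,\U v\ne\U0$ and
$\mu\in\F_q^\times$. By Eq.~\eqref{eq:cross}, the vectors
$A\U u,B\U u,A\U v,B\U v$ lie in the plane orthogonal to $F(\U u)$, so
$\U v=\lambda\U u$ by Lemma~\ref{lem:pigeon}. The induced map is therefore
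injective, and hence bijective.

Taking $\mu=1$, we see that $F(\U v)=F(\U u)$ exactly when
$\U v=\lambda\U u$ with $\lambda^{\sigma+1}=1$. There are
$\gcd(\sigma+1,q-1)$ such $\lambda$. For $p=2$ the integers $\sigma+1$ and
$\sigma-1$ are coprime, so this number is
\[
  \frac{\gcd(2^{2k}-1,2^m-1)}{\gcd(2^k-1,2^m-1)}
  =\frac{2^{\gcd(2k,m)}-1}{2^d-1}.
\]
It equals $1$ if $m/d$ is odd and $2^d+1$ if $m/d$ is even.
\end{proof}

\begin{remark}\leavevmode
\begin{itemize}
\item The derivation of Eq.~\eqref{eq:kernel} is valid for every $p$. Let $p$
and $m/d$ be odd. Iterating $\lambda^\sigma=-\lambda$ a total of $m/d$ times
gives $\lambda=-\lambda$, so $\lambda=0$ and $F$ is PN. This recovers the
commutative pre-semifields of~\cite{GKsemi}.
\item The hypothesis on $P$ in Theorem~\ref{thm:main} is also necessary.
For $t\in\F_q$ and $\U u=(1,t^{\sigma+1},t)$ one has
$F(\U u)=P(t)\,(1,t^\sigma,0)$. Eq.~\eqref{eq:line} holds without any
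assumption on $P$, so a root $t$ gives $\Delta_F\ge q>2^d$.
\end{itemize}
\end{remark}

\section{Comparison to existing proofs}\label{sec:comparison}

Subfamilies were treated first by Li and Kaleyski~\cite{LK} and then by
Bartoli and St\u{a}nic\u{a}~\cite{BS}; their methods are reviewed
in~\cite[Section~3]{GK}. The only earlier proof of the full
Theorem~\ref{thm:main} that we know of is the one in~\cite{GK}. It has three
stages.
\begin{enumerate}[(i)]
\item The bijectivity of $F$ on $\PN2(\F_q)$ is imported from~\cite{GKsemi},
where it is a main theorem, proved by a case analysis in coordinates.
\item For even $m/d$, the differential uniformity is read off from the fibres
of $F$.
\item For odd $m/d$, one shows that $P$ acquires no root in a quadratic
extension. This uses a theorem of Ore, a lemma from~\cite{GKsemi} on left and
right divisors of twisted polynomials, and the computation of a least common
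left multiple. One then climbs a tower of quadratic extensions until (i)
and~(ii) apply, and descends to $\F_q$.
\end{enumerate}
The proof above needs none of these stages. It stays over $\F_q$, does not
depend on the parity of $m/d$, and obtains~(i) as a by-product.

The closest work in method is~\cite[Lemma~1]{MLH}. For $p=2$ and $d=1$, that
lemma contains Eq.~\eqref{eq:cross} and shows that the semilinear map
$H=B\circ A^{-1}$ has no invariant subspace of dimension one or two. These two
assertions are equivalent to Lemmas~\ref{lem:zero} and~\ref{lem:pigeon} in
that case. To exclude an invariant plane $W$, Ma, Liu and Huang find a nonzero
fixed vector of $H$ on $\F_q^3/W$, and infer that $H-I$ is not surjective and
hence not injective. The fixed vector comes from the bijectivity of
$t\mapsto t^{\sigma-1}$ on $\F_q^\times$, which holds only when $p^d=2$.
Our proof of Lemma~\ref{lem:pigeon} is a variant of their argument. Choosing
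$\alpha$ and $\beta$ freely makes the fixed vector unnecessary, and so covers
every $p$ and $d$. The other step that we add is the use
of~\eqref{eq:coplanar}, which reduces both the derivative equation and the
equation $F(\U v)=\mu F(\U u)$ to this one lemma.

Lemma~\ref{lem:pigeon} also has a classical meaning. The map $H$ induces a
collineation of $\PN2(\F_q)$, and the lemma says that, having no fixed point,
it has no fixed line. This is a special case of Baer's theorem that a
collineation of a finite projective plane fixes equally many points and lines
(see~\cite[Chapter~XIII]{HP}). In two variables, the analogous expression
$\det(\U v,H\U v)$ is used in APN proofs by
Calderini~\cite[Section~2.5]{Calderini}, who follows Shi, Qu and Li.

\section{Conclusion and further notes}

The differential uniformity and the fibres of $F$ are determined by two
properties: $F$ is the cross product of a linear and a semilinear map, and it
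vanishes only at the origin. The polynomial $P$ serves only to verify the
second property. The argument is tied to dimension three, where the cross
product takes its values in the space itself. This suggests a question.

\begin{problem}
Can a similar counting argument prove the APN property of multiprojective
families whose coordinates involve different field automorphisms?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BS}
D.~Bartoli and P.~St\u{a}nic\u{a}, \emph{Infinite families of APN permutations
in constrained trivariate classes over $\F_{2^m}$}, arXiv:2603.15146, 2026.

\bibitem{Calderini}
M.~Calderini, \emph{Removing the condition $3\nmid m$ from bivariate APN
families}, arXiv:2612.15617, 2026.

\bibitem{Carlet}
C.~Carlet, \emph{Boolean functions for cryptography and coding theory},
Cambridge University Press, 2021.

\bibitem{GKsemi}
F.~G\"olo\u{g}lu and L.~K\"olsch, \emph{Commutative semifields from bijections
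of the Desarguesian plane}, arXiv:2605.14009, 2026.

\bibitem{GK}
F.~G\"olo\u{g}lu and L.~K\"olsch, \emph{Triprojective almost perfect nonlinear
permutations and functions}, arXiv:2605.17545, 2026.

\bibitem{HP}
D.~R.~Hughes and F.~C.~Piper, \emph{Projective planes}, Graduate Texts in
Mathematics, vol.~6, Springer, 1973.

\bibitem{LK}
K.~Li and N.~Kaleyski, \emph{Two new infinite families of APN functions in
trivariate form}, IEEE Trans. Inform. Theory \textbf{70} (2024), no.~2,
1436--1452.

\bibitem{MLH}
J.~Ma, Y.~Liu, and Q.~Huang, \emph{CCZ-equivalence and enumeration of
triprojective APN functions}, arXiv:2608.11939, 2026.

\end{thebibliography}

\end{document}
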